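# Optimality of Approximate Bayesian Computation: A Computational Bernstein–von Mises Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Approximate Bayesian computation conditions on summary statistics, and its asymptotic theory describes the posterior given those summaries. We compare it instead with the exact posterior and with competing methods. The observations are independent draws from a simulator that is smooth in its $k$-dimensional parameter but otherwise arbitrary, and a crude pilot estimator is available. For any class of tests, such as all programs of a given cost, we construct $k$ sample averages whose approximate posterior is nearly Gaussian and cannot be told from the exact posterior by any test in the class. The computational overhead is a polynomial whose degree depends neither on $k$ nor on the dimension of the data. Up to a vanishing term, the resulting inference has risk no larger than that of any competitor in a prescribed class, and total variation error at most twice that of the best competing posterior density. No feasible method can guarantee closeness to the exact posterior in total variation under the same assumptions.

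## 1. Introduction

The large-sample behaviour of approximate Bayesian computation is well understood once the summary statistics are given; see Frazier et al. (2018), Li and Fearnhead (2018a,b) and, for synthetic likelihood, Frazier et al. (2023). This theory says when the approximate posterior concentrates and when it is Gaussian, with a variance determined by the summaries. As Frazier et al. (2018) point out, it provides no direct link with the exact posterior. Nor does it say whether reducing the data to a few averages concedes anything to methods that use all of them, such as neural posterior estimation.

The natural goal of recovering the exact posterior is unattainable in general. We exhibit smooth one-parameter simulators for which every feasible method is asymptotically at total variation distance one from it. The relevant questions are therefore what the best achievable inference is when the likelihood is intractable, and whether approximate Bayesian computation achieves it.

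We answer both for independent observations. Fix any class of tests that inspect the data and a reported posterior, and try to decide whether a parameter value is the true one or a draw from the report. We show that there are $k$ sample averages, built from the simulator and a short list of these tests, for which no test in the class succeeds. Nothing is assumed about the form of the likelihood as a function of the data, or about our ability to approximate it. The bounds hold in finite samples, and $k$ may grow as a small power of the sample size.

We treat in turn the shape of the approximate posterior, its comparison with the exact posterior, and its efficiency relative to other methods. One mechanism underlies the main results: a successful test, however it processes the sample, can be converted into a function of a single observation that raises the information in the summaries by a fixed amount. Since that information cannot exceed the Fisher information, tests cannot keep succeeding. Proofs are in the Supplementary Material.

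## 2. Preliminaries and Background

The parameter $\theta\in\mathbb R^k$ has prior $\Pi$. Given $\theta$, the data $y=(y_1,\dots,y_T)$ are independent draws from $P_\theta$ on a standard Borel space. One observation may be a whole time series, an image or a genetic locus. A call to the simulator returns one draw from $P_\theta$ at a chosen $\theta$. The exact posterior is $\Pi(\cdot\mid y)$. Unless indicated otherwise, expectations are over $\theta\sim\Pi$, the data, and the randomness of the procedure.

Our summaries are a pilot estimator $\tilde\theta(y)$ and an average
$$\eta(y)=T^{-1}\sum_{t=1}^T u(y_t),$$
where $u$ takes values in $\mathbb R^k$. We use the noisy form of the accept/reject algorithm (Fearnhead and Prangle, 2012; Wilkinson, 2013). The letters $Z_0,Z,W$ denote independent $N(0,I_k)$ vectors.

**Algorithm 1.** Approximate Bayesian computation with tolerances $\sigma$ and $\varepsilon$.

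1. Set $a=\tilde\theta(y)+\sigma Z_0$. Construct $u$, using the data only through $a$, and set $\eta^\circ=\eta(y)+\varepsilon W$.
2. Simulate $\theta^i\sim\Pi$ and $z^i\sim P_{\theta^i}^{T}$ for $i=1,2,\dots$
3. Accept $\theta^i$ with probability $\exp\{-|\tilde\theta(z^i)-a|^2/(2\sigma^2)-|\eta(z^i)-\eta^\circ|^2/(2\varepsilon^2)\}$.

We write $\Pi_\varepsilon$ for the law of the accepted draws. By Bayes' rule, it is the conditional law of $\theta$ given $a$, $\eta^\circ$ and the random quantities used to construct $u$.

A *report* is a Gaussian law $N(m,\Gamma)$ computed from $y$, possibly with randomization. A *critic* is any measurable function $D(\theta,y,m,\Gamma)$ with values in $[0,1]$. Its *advantage* against the report is
$$\operatorname{adv}(D)=E\{D(\theta,y,m,\Gamma)-D(\theta',y,m,\Gamma)\},\tag{1}$$
where $\theta'$ is drawn from $N(m,\Gamma)$. Given $(y,m,\Gamma)$, the true $\theta$ has the exact posterior distribution. Hence
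$$\sup_D\operatorname{adv}(D)=E\,d_{\rm TV}\{N(m,\Gamma),\Pi(\cdot\mid y)\},\tag{2}$$
where $d_{\rm TV}(P,Q)=\sup_S|P(S)-Q(S)|$.

The advantage of a given critic can be estimated by simulation. Coverage checks and classifier diagnostics (Yao and Domke, 2023) are of this form. Restricting the supremum in (2) to a class of critics gives a version of the outcome indistinguishability of Dwork et al. (2021).

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, and $C$ is an absolute constant that may change from line to line. A matrix $\Gamma^{1/2}$ satisfies $\Gamma^{1/2}(\Gamma^{1/2})^{\intercal}=\Gamma$. In counting cost, arithmetic operations, elementary functions and standard random draws have unit cost.

## 3. Shape of the Approximate Bayesian Computation Posterior

A single integer $R\ge2$, with $k\le R^2$, controls both the regularity of the problem and the accuracy of the conclusions.

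**Assumption 1.** For every $a\in\mathbb R^k$ and $|\theta-a|\le1/R$, the law $P_\theta$ has a density $r_\theta$ with respect to $P_a$. The map $\theta\mapsto r_\theta$ is continuously differentiable into $L^2(P_a)$. With $s_a=\nabla r_\theta|_{\theta=a}$ denoting the score,
$$E_a|s_a|^4\le R^4,\qquad E_a|\nabla r_\theta-s_a|^2\le R^4|\theta-a|^2 .$$

**Assumption 2.** For all $v\in\mathbb R^k$, $\ d_{\rm TV}\{\Pi,\Pi(\cdot+v)\}\le R^{-4}T^{1/2}|v|$.

**Assumption 3.** The pilot estimator satisfies $E|\tilde\theta(y)-\theta|\le RT^{-1/2}$.

**Remark 1.** Assumption 1 concerns smoothness in $\theta$ only. It passes from the internal variables of a simulator to any measurable function of them, because $r_\theta$ and $\nabla r_\theta$ are then replaced by conditional expectations. It can thus be checked without knowing the likelihood of the observations.

**Remark 2.** When $T\gg R^8$, Assumption 2 holds for any fixed prior density of bounded variation. It also holds for $N(\theta_0,R^8I_k/T)$, so the results can be localized at any $\theta_0$. The pilot may be inefficient by a factor $R$, and could come from an initial choice of identifying summaries. Some such assumption is unavoidable: if a report with variance of order $1/T$ passes coverage checks, its centre is itself accurate to order $T^{-1/2}$ with high probability.

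**Example 1.** Let $y_t=\Phi(\theta+\xi_t,\xi_t')$, where $\xi_t\sim N(0,I_k)$, $\xi_t'$ is independent noise, and $\Phi$ is any measurable map. For the latent variable $\theta+\xi_t$ and $\Delta=\theta-a$, the two expectations in Assumption 1 are
$$k(k+2),\qquad k(e^{|\Delta|^2}-1)+|\Delta|^2e^{|\Delta|^2}.$$
By Remark 1, Assumption 1 holds whenever $R^2\ge k+2$. The map $\Phi$ may be discontinuous or chaotic, and its output may have any dimension.

We now construct $u$ from a list of critics. Set
$$\sigma=R^2T^{-1/2},\quad \lambda=R^{-16},\quad \varepsilon=(\lambda/T)^{1/2},\quad B=R^9,\quad \gamma=R^{-13},\quad K=R^{16}.\tag{3}$$
Let $c(\cdot)$ be the projection onto the ball of radius $B$ about the origin of $\mathbb R^k$.

**Algorithm 2.** Construction of the summaries from $a$ and critics $D_1,\dots,D_j$.

Start from $u=0$ and perform a fit. Then, for $i=1,\dots,j$, perform an update with $D_i$ followed by a fit.

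*Fit.* Simulate $T^2$ observations at $a$, and at each of the $k$ points obtained by adding $T^{-1/2}$ to one coordinate of $a$. Let $b$ and $V$ be the sample mean and covariance matrix of $u$ at $a$. Let $G$ have as columns the $k$ difference quotients of the sample means. Put
$$A=(V+\lambda I)^{-1}G,\quad J=A^{\intercal}G,\quad \Gamma=(\sigma^{-2}I+TJ)^{-1},\quad \psi=A^{\intercal}(u-b).$$
For a data set $x$ and $w\in\mathbb R^k$, put
$$m(x,w)=a+T\,\Gamma A^{\intercal}\{\eta(x)+\varepsilon w-b\}.\tag{4}$$

*Update with $D$.* Independently for $l=1,\dots,T$, draw:

- $\theta_l\sim N(a,\sigma^2I)$ and a data set $z_l\sim P_{\theta_l}^T$;
- an index $t_l$ uniform on $\{1,\dots,T\}$ and an angle $\omega_l$ uniform on $(0,\pi/2)$;
- standard normal vectors $Z_l$ and $W_l$.

For a data set $x$, and with $m=m(x,W_l)$, define
$$f_l(x)=\tfrac{\pi}{2}\,\Gamma^{1/2}Z_l\;D\{m+(\theta_l-m)\cos\omega_l+\Gamma^{1/2}Z_l\sin\omega_l,\;x,\;m,\;\Gamma\}.$$
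Let $z_l^v$ be $z_l$ with its $t_l$th entry replaced by $v$, and put
$$\hat\phi(v)=\sum_{l=1}^T 1\{|\theta_l-a|\le1/R\}\,\{f_l(z_l^v)-f_l(z_l)\}.\tag{5}$$
Replace $u$ by $c(\psi+\gamma\hat\phi)$.

The *$j$th report* is $N(m_j,\Gamma_j)$, where $m_j=m(y,W)$ and $\Gamma_j=\Gamma$ come from the last fit. It is the posterior of a linearized synthetic likelihood (Wood, 2010), and $J$ is the information per observation in the summaries. The vector $f_l$ estimates the direction in which the critic would move the parameter, and $\hat\phi(v)$ measures the influence of one observation $v$ on that direction.

In all results below, Assumptions 1–3 hold and $T\ge R^{c_0}$, where $c_0$ is a sufficiently large absolute constant.

**Theorem 1.** *Let $j\le K$, let $D_1,\dots,D_j$ be any critics, and run Algorithm 1 with the function $u$ from Algorithm 2. Then*
$$E\,d_{\rm TV}\{\Pi_\varepsilon,N(m_j,\Gamma_j)\}\le C/R .$$
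*The report is computed with one call to the pilot, at most $CT^3$ calls to the simulator, at most $CT^4$ calls to the critics, and at most $CT^5$ other operations.*

The accept/reject step can therefore be bypassed by sampling from the report. Conversely, drawing $\theta'$ in (1) from $\Pi_\varepsilon$ changes every advantage by at most $C/R$.

## 4. Comparison with the Exact Posterior Distribution

### 4.1 Theorems

Write $\operatorname{adv}_j$ for the advantage against the $j$th report. The central result is that the critics cannot keep succeeding, however they are chosen.

**Theorem 2.** *For every sequence of critics $D_1,\dots,D_K$,*
$$\frac1K\sum_{j=0}^{K-1}\operatorname{adv}_j(D_{j+1})\le C/R .$$

The $j$th report is built from $D_1,\dots,D_j$ alone, so $D_{j+1}$ may be designed to defeat it. This gives the following Bernstein–von Mises theorem.

**Theorem 3.** *(i) Let $\mathcal D$ be any nonempty class of critics. There are $j<K$ and $D_1,\dots,D_j\in\mathcal D$ such that*
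$$\sup_{D\in\mathcal D}\operatorname{adv}_j(D)\le C/R .$$

*(ii) Let any training routine produce $D_{j+1}$ from $D_1,\dots,D_j$, for $j=0,\dots,K-1$. Estimate each $\operatorname{adv}_j(D_{j+1})$ from $R^4$ fresh replications of the experiment in (1), and let $\hat\jmath$ minimize the estimate. With probability at least $1-C/R$,*
$$\operatorname{adv}_{\hat\jmath}(D_{\hat\jmath+1})\le C/R .$$

**Corollary 1.** *Consider a sequence of models indexed by $T$, in which the simulator and the pilot have cost polynomial in $T$. Fix $\kappa\ge1$. The lists of critics below may depend on $T$.*

*(i) If the assumptions hold with $R=\lfloor T^{1/c_0}\rfloor$, there is a report of polynomial cost against which every critic of cost at most $T^\kappa$ has advantage $O(T^{-1/c_0})$.*

*(ii) If the assumptions hold with a fixed $R$, there are a polynomially bounded sequence $S_T$ and a report of cost at most $S_T$, against which every critic of cost at most $S_T^{\kappa}$ has advantage at most $C/R$.*

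### 4.2 Discussion of the Results

The length of the list in Theorem 3 does not depend on the size or complexity of $\mathcal D$. If $\mathcal D$ contains all critics, (2) yields an ordinary Bernstein–von Mises theorem for the exact posterior. If $\mathcal D$ contains the critics of a given cost, Theorem 3 says that, within that budget, the exact posterior *appears* Gaussian and $k$ averages *appear* sufficient. By Corollary 1(ii), this persists when the critics are allowed far more computation than the report itself.

The variance of this apparent posterior can be much larger than that of the exact one, and no better algorithm will close the gap. To see this, let $k=1$ and $\Pi=N(0,1)$. For a function $h:\{0,1\}^T\to\{0,1\}$, let
$$y_t=(w_t,\;x_t,\;h(x_t)\oplus e_t).\tag{6}$$
Here $w_t\sim N\{\theta,(\log T)^2\}$, $x_t$ is uniform on $\{0,1\}^T$, and $e_t$ is Bernoulli with mean $(1+e^{-\theta})^{-1}$. These variables are independent given $\theta$, and $\oplus$ is addition modulo two. For every $h$ and large $T$, Assumptions 1–3 hold with $R=\lceil\log T\rceil$ and the mean of the $w_t$ as pilot.

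For the second part of the next result we use the following standard hypothesis. There are polynomial-time permutations $g_T$ of $\{0,1\}^T$ and polynomial-time bits $\beta_T$ such that, for uniform $X$, every family of polynomial-size circuits has advantage $T^{-\omega(1)}$ in distinguishing $\{g_T(X),\beta_T(X)\}$ from uniform bits. Such a pair can be built from one-way permutations secure against these circuits (Goldreich and Levin, 1989).

**Proposition 1.** *Let $\rho_T=(\log T/T)^{1/2}$. In model (6), a draw from the exact posterior lies within $\rho_T$ of $\theta$ with probability tending to one. This probability tends to zero for the output of a procedure in either of the following cases.*

*(i) The procedure learns about the model through at most $2^{T/4}$ adaptive calls to the simulator, and $h$ is suitably chosen.*

*(ii) The hypothesis above holds, $h=\beta_T\circ g_T^{-1}$, and the procedure is a polynomial-size randomized circuit that reads the data to polynomially many bits.*

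*In both cases the expected total variation distance from the exact posterior tends to one.*

In case (ii), the pair $\{x_t,h(x_t)\}$ can be simulated in polynomial time by a publicly known program. Access to the code of the simulator therefore does not remove the obstacle, and the restriction to a class of critics in Corollary 1 is necessary.

## 5. Efficiency of Approximate Bayesian Computation

### 5.1 Main Result

Theorem 3 has consequences that can be stated without reference to critics. Let $\mathcal Q$ be any class of conditional densities $q(\theta\mid y)$, for example all normalizing flows of a given size. Let $\mathcal L$ be any class of pairs $(\ell,d)$, where $\ell(\theta,x)\in[0,1]$ is a loss function and $d(y)$ is a decision rule. For each loss, let $\hat x_\ell$ be a measurable function of the report that minimizes the expected loss under $N(m,\Gamma)$ to within $1/R$.

**Theorem 4.** *There is a list of fewer than $K$ critics, each requiring one evaluation of a member of $\mathcal Q$ or $\mathcal L$, for which the following hold simultaneously.*

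*(i) The approximate posterior satisfies*
$$E\,d_{\rm TV}\{\Pi_\varepsilon,\Pi(\cdot\mid y)\}\le 2\inf_{q\in\mathcal Q}E\,d_{\rm TV}\{q(\cdot\mid y),\Pi(\cdot\mid y)\}+C/R .$$

*(ii) For every $(\ell,d)\in\mathcal L$,*
$$E\,\ell(\theta,\hat x_\ell)\le E\,\ell\{\theta,d(y)\}+C/R .$$

*(iii) If $(\ell,d)\in\mathcal L$ and $\ell(\theta,x)=w(\theta-x)$, where $w$ is symmetric with convex sublevel sets, then*
$$E\,w\{\theta-d(y)\}\ge E\,w(\Gamma^{1/2}Z)-C/R,\qquad E\,w(\theta-m)\le E\,w(\Gamma^{1/2}Z)+C/R .$$

Part (i) says that if any member of $\mathcal Q$ approximates the exact posterior, then so does approximate Bayesian computation with a pilot and $k$ averages. Part (iii) is an information bound for estimators of limited cost. The matrix $\Gamma$ takes the place of the inverse Fisher information, and the centre of the report attains the bound.

### 5.2 Comparison with Existing Results

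Frazier et al. (2018) and Li and Fearnhead (2018a) identify the best asymptotic variance achievable from a given summary statistic. Theorem 4 compares the method with procedures that use the whole sample. Discrepancies between empirical distributions (Bernton et al., 2019; Legramanti et al., 2025) avoid choosing summaries, but the guarantees in those papers concern concentration. Frazier (2020) obtains efficiency using the Hellinger distance, which requires density estimates in the data space.

That the posterior mean or the score is a good summary is known (Fearnhead and Prangle, 2012; Alsing and Wandelt, 2018; Brehmer et al., 2020). Jiang et al. (2026) learn the score by structured score matching. Kaji et al. (2023) obtain efficiency from a discriminator that approximates the likelihood ratio. Li and Tang (2026) give finite-sample guarantees for learned summaries in exponential families and for smooth densities. These approaches recover full efficiency when the relevant function can be learned. Proposition 1 shows that this may be impossible, and Theorems 2–4 apply whether or not it is.

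The closest ideas come from theoretical computer science. The use of successive distinguishers to decrease a potential is due to Trevisan et al. (2009), and underlies multicalibration (Hébert-Johnson et al., 2018). Gopalan et al. (2022) derive optimality for many losses at once from such guarantees. Dwork and Tankala (2025) study simulators that fool tests more powerful than themselves, as in Corollary 1(ii). Marcussen et al. (2025) characterize how many samples an efficient test needs to separate two distributions.

For a general joint law, Jetchev and Pietrzak (2014) and Vadhan and Zheng (2013) construct a sampler for $\theta$ given $y$ that fools a prescribed class of tests. Their overhead is exponential in the number of bits of $\theta$, and hence in $k$. This is unavoidable for general black-box constructions (Chen et al., 2018). What is new here is that, for independent observations with a pilot, the overhead is polynomial in $k$, the sampler is Gaussian, and it is an approximate Bayesian computation posterior based on $k$ averages.

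Our proof combines the potential argument with two classical tools. One is the Ornstein–Uhlenbeck solution of Stein's equation (Barbour, 1990; Götze, 1991); see Rosa (2026) for Bernstein–von Mises theorems by Stein's method. The other is the projection of Hájek (1968). Theorem 4(i) uses the comparison sets of Yatracos (1985).

## 6. Practical Implications of the Results

First, once a pilot is available, no essential accuracy is lost by using $k$ averages of a learned function. Whatever a method extracts from the sample as a whole can be extracted one observation at a time, at polynomial overhead.

Secondly, a failed diagnostic supplies its own remedy, since (5) turns the diagnostic into a better summary. For a single competitor no search over critics is needed. One repeats the corresponding critic $K$ times and selects $j$ uniformly at random from $\{0,\dots,K-1\}$. By Theorem 2, the corresponding bound in Theorem 4 then holds on average over $j$.

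Thirdly, credible regions can be made valid conditionally on the data. Let $\mathcal C$ be the credible ellipsoid of level $1-\alpha$ of the report. Include in $\mathcal D$ the indicators of $\{\theta\in\mathcal C,\,y\in S\}$ and of their complements, for $S$ in any class of events. Then, throughout that class,
$$|\operatorname{pr}(\theta\in\mathcal C,\,y\in S)-(1-\alpha)\operatorname{pr}(y\in S)|\le C/R .$$

The results have limits. They require independent observations and a correctly specified model, and they are averages over the prior, which may be local. Finding a pilot in high dimension, or the best critic in a large class, may itself be hard. Theorem 3(i) is an existence statement, while Theorem 3(ii) guarantees success only against the critic produced by the training routine. Finally, $c_0$ and the exponents in (3) are large and have not been optimized. Algorithm 2 establishes what is possible in polynomial time, and its constants are not a tuning recommendation.

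## References

Alsing, J. & Wandelt, B. (2018). Generalized massive optimal data compression. *Mon. Not. R. Astron. Soc. Lett.* 476, L60–64.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Am. Math. Soc.* 6, 170–76.

Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Relat. Fields* 84, 297–322.

Bernton, E., Jacob, P. E., Gerber, M. & Robert, C. P. (2019). Approximate Bayesian computation with the Wasserstein distance. *J. R. Statist. Soc. B* 81, 235–69.

Brehmer, J., Louppe, G., Pavez, J. & Cranmer, K. (2020). Mining gold from implicit models to improve likelihood-free inference. *Proc. Nat. Acad. Sci.* 117, 5242–49.

Chen, Y.-H., Chung, K.-M. & Liao, J.-J. (2018). On the complexity of simulating auxiliary input. *EUROCRYPT*.

Dwork, C., Kim, M. P., Reingold, O., Rothblum, G. N. & Yona, G. (2021). Outcome indistinguishability. *STOC*.

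Dwork, C. & Tankala, P. (2025). Supersimulators. Preprint.

Fearnhead, P. & Prangle, D. (2012). Constructing summary statistics for approximate Bayesian computation. *J. R. Statist. Soc. B* 74, 419–74.

Frazier, D. T. (2020). Robust and efficient approximate Bayesian computation: a minimum distance approach. arXiv:2006.14126.

Frazier, D. T., Martin, G. M., Robert, C. P. & Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. *Biometrika* 105, 593–607.

Frazier, D. T., Nott, D. J., Drovandi, C. & Kohn, R. (2023). Bayesian inference using synthetic likelihood: asymptotics and adjustments. *J. Am. Statist. Assoc.* 118, 2821–32.

Goldreich, O. & Levin, L. A. (1989). A hard-core predicate for all one-way functions. *STOC*.

Gopalan, P., Kalai, A. T., Reingold, O., Sharan, V. & Wieder, U. (2022). Omnipredictors. *ITCS*.

Götze, F. (1991). On the rate of convergence in the multivariate CLT. *Ann. Probab.* 19, 724–39.

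Hájek, J. (1968). Asymptotic normality of simple linear rank statistics under alternatives. *Ann. Math. Statist.* 39, 325–46.

Hébert-Johnson, U., Kim, M. P., Reingold, O. & Rothblum, G. N. (2018). Multicalibration. *ICML*.

Jetchev, D. & Pietrzak, K. (2014). How to fake auxiliary input. *TCC*.

Jiang, H., Wang, Y. & Yang, Y. (2026). Likelihood-free inference via structured score matching. arXiv:2603.29054.

Kaji, T., Manresa, E. & Pouliot, G. (2023). An adversarial approach to structural estimation. *Econometrica* 91, 2041–63.

Legramanti, S., Durante, D. & Alquier, P. (2025). Concentration of discrepancy-based approximate Bayesian computation via Rademacher complexity. *Ann. Statist.* 53, 37–60.

Li, R. & Tang, R. (2026). Neural estimation of summary statistics for simulation-based inference with non-asymptotic guarantees. arXiv:2610.13031.

Li, W. & Fearnhead, P. (2018a). On the asymptotic efficiency of approximate Bayesian computation estimators. *Biometrika* 105, 285–99.

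Li, W. & Fearnhead, P. (2018b). Convergence of regression-adjusted approximate Bayesian computation. *Biometrika* 105, 301–18.

Marcussen, C., Putterman, A. & Vadhan, S. (2025). Characterizing the distinguishability of product distributions through multicalibration. *CCC*.

Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

Trevisan, L., Tulsiani, M. & Vadhan, S. (2009). Regularity, boosting, and efficiently simulating every high-entropy distribution. *CCC*.

Vadhan, S. & Zheng, C. J. (2013). A uniform min-max theorem with applications in cryptography. *CRYPTO*.

Wilkinson, R. D. (2013). Approximate Bayesian computation (ABC) gives exact results under the assumption of model error. *Statist. Appl. Genet. Molec. Biol.* 12, 129–41.

Wood, S. N. (2010). Statistical inference for noisy nonlinear ecological dynamic systems. *Nature* 466, 1102–4.

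Yao, Y. & Domke, J. (2023). Discriminative calibration. *NeurIPS*.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13, 768–74.

# Supplementary Material

## S1. Proofs

Put $\tau=T^{-1/2}$. We write $x=\tilde O(w)$ if $|x|\le R^Cw$ for an absolute constant $C$. Since $R\ge2$, this notation absorbs numerical constants, and also powers of $k$, $B$, $K$, $\lambda^{-1}$ and $\gamma^{-1}$. We choose $c_0\ge40$ so large that each of the finitely many $\tilde O(\tau)$ terms below is at most $1/R$.

### S1.1 Two reductions

The *local experiment* draws $a\sim\Pi$, then $\theta\sim N(a,\sigma^2I)$, then $y\sim P_\theta^T$. It constructs $u$ and $\eta^\circ$ from $(a,y)$ as before.

**Lemma 1.** *The laws of $(\theta,y,a)$ in the actual and local experiments are within $2/R$ in total variation.*

*Proof.* Normal laws with covariance $\sigma^2I$ and means $\mu,\mu'$ are within $|\mu-\mu'|/\sigma$ in total variation. By Assumption 3, replacing $a=\tilde\theta(y)+\sigma Z_0$ by $a=\theta+\sigma Z_0$ therefore costs at most $R\tau/\sigma=1/R$.

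Next, given $Z_0$, replace the law $\Pi$ of $\theta$ by its translate through $-\sigma Z_0$. This produces the local experiment. By Assumption 2, it costs at most $R^{-4}T^{1/2}\sigma E|Z_0|\le1/R$. ∎

We work in the local experiment and fix $a$. Put $s=s_a$ and $\Delta=\theta-a$, so that
$$E|\Delta|\le R^3\tau,\qquad E|\Delta|^2\le R^6\tau^2.\tag{S1}$$
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(P_a)$, for scalar or vector-valued functions. Assumption 1 gives $E_as=0$ and $\|s\|\le R$. For $|\Delta|\le1/R$ it also gives
$$\|r_\theta-1\|\le2R|\Delta|,\qquad \|r_\theta-1-s^{\intercal}\Delta\|\le R^2|\Delta|^2/2 .\tag{S2}$$
The map $\theta\mapsto P_\theta$ is continuously differentiable in total variation norm. Its derivative is $s_\theta\,dP_\theta$, which equals $\nabla r_\theta\,dP_a$ when $|\Delta|\le1/R$.

Every $u$ produced by Algorithm 2 satisfies $|u|\le B$. Let
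$$b_*=E_au,\qquad V_*=\operatorname{var}_a u,\qquad G_*=E_a(us^{\intercal}),$$
so that $|G_*|\le BR$. Conditionally on the past, a fit has mean square errors
$$E|b-b_*|^2\le B^2\tau^4,\qquad E|V-V_*|^2\le CB^4\tau^4,\qquad E|G-G_*|^2\le CkB^2R^4\tau^2.$$
The last bound includes the bias of the difference quotients, which is controlled by (S2). By Markov's inequality, with probability at least $1-R^{-18}$,
$$|b-b_*|=\tilde O(\tau^2),\qquad |V-V_*|+|G-G_*|=\tilde O(\tau).\tag{S3}$$

Consider the modified algorithm that replaces $(b,V,G)$ by $(b_*,V_*,G_*)$ whenever (S3) fails. It agrees with Algorithm 2 in all $K+1$ fits, except with probability at most $2R^{-2}$.

Each advantage is the expectation of a variable in $[-1,1]$. It therefore changes by at most $C/R$ when we pass to the local experiment and the modified algorithm. From now on we may assume that (S3) always holds.

**Lemma 2.** *After any fit, $|A|=\tilde O(1)$ and $\sup|\psi|=\tilde O(1)$. For every $\theta$,*
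$$|E_\theta u-b-G\Delta|=\tilde O(\tau^2+|\Delta|^2),\qquad |\operatorname{var}_\theta u-V|=\tilde O(\tau+|\Delta|).\tag{S4}$$
*Moreover, the potential $\Psi=\|s-\psi\|^2+\lambda|A|^2$ satisfies*
$$\Psi\le\|s-u\|^2+\lambda k+\tilde O(\tau).\tag{S5}$$

*Proof.* The first two bounds follow from $V\succeq0$ and $|G|=\tilde O(1)$. For $|\Delta|\le1/R$, (S4) follows from (S2) and (S3). For $|\Delta|>1/R$, it follows from $|u|\le B$ and $1<R|\Delta|$.

The matrix $A_*=(V_*+\lambda I)^{-1}G_*$ minimizes
$$M\mapsto\|s-M^{\intercal}(u-b_*)\|^2+\lambda|M|^2 .$$
Taking $M=I$ and using $E_as=0$ shows that the minimum is at most $\|s-u\|^2+\lambda k$. By (S3),
$$|A-A_*|\le\lambda^{-1}|G-G_*|+\lambda^{-2}|V-V_*|\,|G_*|=\tilde O(\tau).$$
Hence $\sup|\psi-A_*^{\intercal}(u-b_*)|=\tilde O(\tau)$, and (S5) follows. ∎

With exact moments, $\Psi$ equals $\|s\|^2-\operatorname{tr}J$, the trace of the information lost by the summaries.

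### S1.2 Proof of Theorem 1

Let $\mathcal S$ consist of $a$, $\eta^\circ$ and all the randomness used in Algorithm 2. Since $\Pi_\varepsilon$ is the law of $\theta$ given $\mathcal S$, the expectation in the theorem is the total variation distance between the laws of $(\theta,\mathcal S)$ and $(\theta',\mathcal S)$. The reductions of Section S1.1 change each law by at most $C/R$. We may therefore work in the local experiment, conditionally on $a$ and on the construction.

Given $\theta$,
$$T^{1/2}(\eta^\circ-E_\theta u)=T^{-1/2}\sum_t\{u(y_t)-E_\theta u\}+\lambda^{1/2}W .$$
For any Borel set $S$, the function $x\mapsto\operatorname{pr}(x+\lambda^{1/2}W\in S)$ has third derivatives in unit directions bounded by $C\lambda^{-3/2}$. Replace the $T$ summands one at a time by Gaussian vectors with the same mean and covariance. By Taylor's theorem, each replacement changes the probability of $S$ by at most $CB^3\lambda^{-3/2}T^{-3/2}$. Thus the law of $\eta^\circ$ is within $\tilde O(\tau)$ of
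$$N\{E_\theta u,\ (\operatorname{var}_\theta u+\lambda I)/T\}.$$

If $\Omega_0,\Omega_1\succeq\lambda I$, then
$$d_{\rm TV}\{N(\mu_0,\Omega_0),N(\mu_1,\Omega_1)\}\le\lambda^{-1/2}|\mu_0-\mu_1|+\lambda^{-1}|\Omega_0-\Omega_1| .$$
This follows by integrating the square root of the Fisher information along the segment joining the two pairs of parameters. Apply it to $T^{1/2}\eta^\circ$, and use (S4) and (S1). The joint law of $(\theta,\eta^\circ)$ is then within $\tilde O(\tau)$ of the linear Gaussian model
$$\theta\sim N(a,\sigma^2I),\qquad \eta^\circ\mid\theta\sim N\{b+G\Delta,\ (V+\lambda I)/T\}.$$
In this model the law of $\theta$ given $\eta^\circ$ is exactly $N(m,\Gamma)$, by (4). Hence $(\theta,\eta^\circ)$ and $(\theta',\eta^\circ)$ have the same law there. Their laws in the local experiment are consequently within $\tilde O(\tau)$, which proves the first assertion.

For the cost, let $u_i$ be the function after $i$ updates. In each update, store $\eta(z_l)$, the value of $u_i$ at the $t_l$th entry of $z_l$, and $f_l(z_l)$. Then $m(z_l^v,W_l)$ is obtained from stored quantities and the single number of evaluations needed for $u_i(v)$. Thus $u_{i+1}(v)$ requires one evaluation of $u_i$, at the same point $v$, and $T$ calls to a critic. Costs add across updates, and one evaluation of $u_j$ needs at most $KT$ calls.

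Each round simulates at most $(k+2)T^2$ observations and evaluates the current $u$ at them. In total there are at most $CKkT^2\le CT^3$ simulator calls and $CK^2kT^3\le CT^4$ critic calls. Each critic call needs $O(k^2)$ further operations, and each fit needs one inversion and factorization of $k\times k$ matrices. ∎

### S1.3 Proof of Theorem 2

Fix $a$, the state of the algorithm after a fit, and a critic $D$. Let $\alpha(D)$ be the advantage in the local experiment conditional on these. The remaining random variables are $\theta$, $y$, $W$ and $\theta'$. Write $m=m(y,W)$, and suppress the last three arguments of $D$. Define
$$\theta_\omega=m+(\theta-m)\cos\omega+\Gamma^{1/2}Z\sin\omega,$$
$$F_\omega=\Gamma^{1/2}E_Z\{Z\,D(\theta_\omega)\},\qquad F=\int_0^{\pi/2}F_\omega\,d\omega .$$
These are functions of $(\theta,y,W)$. Since $J\succeq0$, we have $\Gamma\preceq\sigma^2I$. For a unit vector $e$,
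$$|E_Z\{e^{\intercal}Z\,D(\theta_\omega)\}|=|E_Z[e^{\intercal}Z\{D(\theta_\omega)-\tfrac12\}]|\le\tfrac12 .$$
Therefore
$$|F|\le\sigma,\tag{S6}$$
whatever the dimension.

The first step expresses the advantage through the difference between the score and its surrogate $\psi$.

**Lemma 3.** *We have*
$$\alpha(D)=E\Big(F^{\intercal}\Big[\sum_{t=1}^T\{s_\theta(y_t)-\psi(y_t)\}+TJ\Delta-T\varepsilon A^{\intercal}W\Big]\Big).\tag{S7}$$

*Proof.* Suppose first that $D$ has bounded derivatives of every order in its first argument. Let $g(\omega)=E\,D(\theta_\omega)$, so that $\alpha(D)=g(0)-g(\pi/2)$. Gaussian integration by parts and direct differentiation give, respectively,
$$F_\omega=\sin\omega\;\Gamma\,E_Z\nabla D(\theta_\omega),\qquad \operatorname{div}_\theta F_\omega=\cos\omega\;E_Z\{(\Gamma^{1/2}Z)^{\intercal}\nabla D(\theta_\omega)\}.$$
Consequently
$$g'(\omega)=E\{\operatorname{div}_\theta F_\omega-F_\omega^{\intercal}\Gamma^{-1}(\theta-m)\}.$$

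Let $E_\theta$ denote expectation over $(y,W)$ given $\theta$. Since $\theta\mapsto P_\theta^T$ is differentiable in total variation norm, the map $\theta\mapsto E_\theta F_\omega$ has divergence
$$E_\theta\Big\{\operatorname{div}_\theta F_\omega+F_\omega^{\intercal}\sum_ts_\theta(y_t)\Big\}.$$
This map is bounded and has bounded derivatives. Integrating by parts against $N(a,\sigma^2I)$ gives
$$E\operatorname{div}_\theta F_\omega=-E\Big[F_\omega^{\intercal}\Big\{\sum_ts_\theta(y_t)-\Delta/\sigma^2\Big\}\Big].$$
By (4),
$$\Gamma^{-1}(\theta-m)=\Delta/\sigma^2+TJ\Delta-\sum_t\psi(y_t)-T\varepsilon A^{\intercal}W .$$
Substituting these two identities and integrating $-g'$ over $(0,\pi/2)$ proves (S7).

For a general critic, convolve $D$ in its first argument with a Gaussian density of vanishing variance. The convolutions take values in $[0,1]$ and converge to $D$ Lebesgue almost everywhere in that argument. Given $(y,W)$, the variables $\theta$ and $\theta'$ have Lebesgue densities. So does $\theta_\omega$ given $(\theta,y,W)$, for $\omega>0$. Dominated convergence extends (S7) to $D$. ∎

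The second step replaces $F$, a function of the whole sample, by a function of one observation.

**Lemma 4.** *Let $\hat\phi$ be given by (5), and let $\phi(v)=E\hat\phi(v)$, the expectation being over the update. Then $E\|\hat\phi\|^2\le CR^{12}$ and*
$$\alpha(D)\le\langle\phi,s-\psi\rangle+R^2\lambda^{1/2}|A|+\tilde O(\tau).\tag{S8}$$

*Proof.* For fixed $\theta$, let $g_{\theta,t}(v)$ be the expectation of $F$ when $y_t$ is set to $v$, minus $E_\theta F$. Put $\phi_\theta=\sum_tg_{\theta,t}$. The replicates in the update have the same law as $(\theta,y,W)$, so
$$\phi(v)=E[1\{|\Delta|\le1/R\}\,\phi_\theta(v)].\tag{S9}$$

*Size of the projection.* Under $P_\theta^T$, the variables $g_{\theta,t}(y_t)$ are the projections of $F$ onto mutually orthogonal subspaces. Bessel's inequality and (S6) give $\sum_tE_\theta|g_{\theta,t}|^2\le\sigma^2$. Hence
$$E_\theta\phi_\theta=0,\qquad E_\theta|\phi_\theta|^2\le T\sigma^2=R^4,\qquad \sup|\phi_\theta|\le2T\sigma=2R^2/\tau .\tag{S10}$$
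For $|\Delta|\le1/R$,
$$\|\phi_\theta\|^2=E_\theta|\phi_\theta|^2-E_a\{|\phi_\theta|^2(r_\theta-1)\}\le R^4+\sup|\phi_\theta|\;\|\phi_\theta\|\,\|r_\theta-1\| .$$
By (S2) and (S10), it follows that
$$\|\phi_\theta\|\le R^2+4R^3|\Delta|/\tau .\tag{S11}$$
Equations (S9), (S11) and (S1) give $\|\phi\|\le5R^6$. At each $v$, $\hat\phi(v)$ is a sum of $T$ independent terms, each with second moment at most $(\pi/2)^2\sigma^2k$. Its total variance is thus at most $3R^6$, which proves $E\|\hat\phi\|^2\le CR^{12}$.

*Decomposition of the advantage.* Write the square bracket in (S7) as
$$\sum_t\{s_\theta(y_t)-\psi(y_t)+E_\theta\psi\}\;+\;T(J\Delta-E_\theta\psi)\;-\;T\varepsilon A^{\intercal}W.\tag{S12}$$
By (S6), the third term contributes at most $\sigma T\varepsilon|A|=R^2\lambda^{1/2}|A|$.

For the second term, $E_\theta\psi-J\Delta=A^{\intercal}(E_\theta u-b-G\Delta)$. By (S4) and (S1), it contributes at most $\sigma T\,\tilde O(\tau^2)=\tilde O(\tau)$.

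The summands in the first term are centred under $P_\theta$. Given $\theta$, that term therefore contributes
$$\int\phi_\theta^{\intercal}(s_\theta-\psi)\,dP_\theta .\tag{S13}$$
By (S10), Assumption 1 at the point $\theta$, and Lemma 2, this is $\tilde O(1)$ for every $\theta$. The event $|\Delta|>1/R$ has probability $\tilde O(\tau^2)$ by (S1), and so contributes $\tilde O(\tau^2)$.

When $|\Delta|\le1/R$, (S13) equals
$$\langle\phi_\theta,s-\psi\rangle+\langle\phi_\theta,\nabla r_\theta-s\rangle-\langle\phi_\theta,(r_\theta-1)\psi\rangle .$$
The last two terms are bounded in absolute value by
$$\|\phi_\theta\|\,(R^2+2R\sup|\psi|)\,|\Delta| ,$$
whose expectation on this event is $\tilde O(\tau)$, by (S11) and (S1). By (S9), the first term averages to $\langle\phi,s-\psi\rangle$. This proves (S8). ∎

The last step shows that an advantage lowers the potential. For $x,v\in\mathbb R^k$,
$$|x-c(v)|^2\le|x-v|^2+|x-c(x)|^2.\tag{S14}$$
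Indeed, put $w=v-c(v)$. Convexity of the ball gives $\{c(x)-c(v)\}^{\intercal}w\le0$, so
$$|x-v|^2\ge|x-c(v)|^2-2|x-c(x)|\,|w|+|w|^2\ge|x-c(v)|^2-|x-c(x)|^2 .$$
Also $|x-c(x)|\le|x|^2/B$, and hence $\|s-c(s)\|^2\le R^4/B^2=R^{-14}$.

Let $\Psi_+$ be the potential after an update with $D$ and the subsequent fit. By (S5), (S14) and $\lambda k\le R^{-14}$,
$$\Psi_+\le\|s-\psi-\gamma\hat\phi\|^2+2R^{-14}+\tilde O(\tau).$$
Take expectations over the update and the fit. Using Lemma 4 and $\gamma^2R^{12}=R^{-14}$, we obtain
$$E\Psi_+\le\Psi-\lambda|A|^2-2\gamma\langle\phi,s-\psi\rangle+CR^{-14}+\tilde O(\tau).$$
Since $2\gamma R^2\lambda^{1/2}|A|\le\lambda|A|^2+\gamma^2R^4$, combining this with (S8) gives
$$2\gamma\,\alpha(D)\le\Psi-E\Psi_++CR^{-14}+\tilde O(\tau).$$

Apply this after the $j$th fit with $D=D_{j+1}$, for $j=0,\dots,K-1$. Take expectations over $a$ and the construction, and sum. The potentials telescope. They are nonnegative, and the initial one is $\|s\|^2\le R^2$. The average advantage in the local experiment is therefore at most
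$$\frac{R^2}{2\gamma K}+\frac{CR^{-14}}{\gamma}+\tilde O(\tau)\le\frac CR .$$
The reductions of Section S1.1 add at most $C/R$. ∎

### S1.4 Proofs of Theorem 3 and Corollary 1

For Theorem 3(i), choose recursively $D_{j+1}\in\mathcal D$ such that
$$\operatorname{adv}_j(D_{j+1})\ge\sup_{D\in\mathcal D}\operatorname{adv}_j(D)-1/R .$$
By Theorem 2, the left side is at most $C/R$ for some $j<K$.

For Theorem 3(ii), condition on the critics produced so far. Each estimate is then an average of $R^4$ independent variables in $[-1,1]$. By Hoeffding's inequality, all $K$ estimates are within $1/R$ of their targets, except with probability at most $2K\exp(-R^2/2)\le C/R$. Theorem 2 holds for every realized list, and the claim follows.

Corollary 1(i) follows from Theorem 3(i) and the cost bound in Theorem 1, with $\mathcal D$ the class of critics of cost at most $T^\kappa$.

For Corollary 1(ii), let $S^{(j)}$ be the bound from Theorem 1 on the total cost of the $j$th report. Choose $D_{j+1}$ to maximize $\operatorname{adv}_j$, to within $1/R$, among critics of cost at most $(S^{(j)})^\kappa$. Since $K$ is fixed, induction shows that all the $S^{(j)}$ are bounded by one polynomial in $T$. Theorem 2 provides the required $j$, and we take $S_T=S^{(j)}$. ∎

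### S1.5 Proof of Theorem 4

Let $n(\cdot)$ be the density of the report $N=N(m,\Gamma)$. Apply Theorem 3(i) to the class consisting of
$$D_q=1\{q(\theta\mid y)>n(\theta)\}\quad(q\in\mathcal Q),\qquad D_{\ell,d}=1-\ell\{\theta,d(y)\}\quad((\ell,d)\in\mathcal L).$$

For (i), let $S=\{\theta:q(\theta\mid y)>n(\theta)\}$, so that $q(S\mid y)-N(S)=d_{\rm TV}\{q(\cdot\mid y),N\}$. Then
$$C/R\ge E\{\Pi(S\mid y)-N(S)\}\ge E\,d_{\rm TV}\{q(\cdot\mid y),N\}-E\,d_{\rm TV}\{q(\cdot\mid y),\Pi(\cdot\mid y)\}.$$
The triangle inequality and Theorem 1 give the result.

For (ii), we have
$$E\,\ell\{\theta,d(y)\}\ge E\,\ell\{\theta',d(y)\}-C/R\ge E\,\ell(\theta',\hat x_\ell)-C/R\ge E\,\ell(\theta,\hat x_\ell)-C/R ,$$
where the constant increases at each step. The first inequality is the bound on the advantage of $D_{\ell,d}$. The second is the definition of $\hat x_\ell$. The third is Theorem 1, since $\hat x_\ell$ is a function of $\mathcal S$.

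For (iii), the inequality of Anderson (1955) states that $E\,w(X+v)\ge E\,w(X)$ for centred Gaussian $X$, fixed $v$, and symmetric $w$ with convex sublevel sets. Thus $E\,w\{\theta'-d(y)\}\ge E\,w(\Gamma^{1/2}Z)$, and the first inequality in the last display gives the lower bound. The upper bound follows from Theorem 1, because $\theta'-m$ has the law of $\Gamma^{1/2}Z$. ∎

### S1.6 Proof of Proposition 1

Given $h$, the data determine $e_1,\dots,e_T$. The logit of their mean, defined arbitrarily if that mean is zero or one, is within $O_P(T^{-1/2})$ of $\theta$. An exact posterior draw has the same joint law with the data as $\theta$, so it too is within $O_P(T^{-1/2})$ of this estimator. This proves the first assertion, uniformly in $h$.

Suppose that the last component of every observation were replaced by an independent fair bit. The posterior would then be Gaussian with precision $1+T/(\log T)^2$. Any output would lie within $\rho_T$ of $\theta$ with probability at most
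$$2\rho_T\{1+T/(\log T)^2\}^{1/2}\longrightarrow0.\tag{S15}$$
It remains to show that this replacement changes the probability by $o(1)$.

In case (i), draw $h$ uniformly at random and reveal its values only as they are needed. Until some $x$ is repeated among the observed and simulated draws, the last components are independent fair bits, independent of everything else. A repetition has probability at most $(T+2^{T/4})^22^{-T}=o(1)$. The bound (S15) therefore holds up to $o(1)$ on average over $h$, and hence for some $h$.

In case (ii), condition on $\theta$, the $w_t$ and the $e_t$. The event that the output lies within $\rho_T$ of $\theta$ is then decided by a polynomial-size randomized circuit acting on the $T$ pairs $\{x_t,h(x_t)\}$. Each pair has the law of $\{g_T(X),\beta_T(X)\}$. Replace the pairs by uniform bits one at a time. By the hypothesis, the total change in probability is at most $T\cdot T^{-\omega(1)}=o(1)$, uniformly in the conditioning variables.

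Finally, given the data, both the output of the procedure and an exact posterior draw are independent of $\theta$. The difference between their probabilities of lying within $\rho_T$ of $\theta$ is thus at most the expected total variation distance between their conditional laws. That distance therefore tends to one. ∎
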